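\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,bm,geometry}
\usepackage[bookmarks=false,pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fKa}{\mathfrak{K1}}
\newcommand{\fKb}{\mathfrak{K2}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fRtr}{\mathfrak{R}^{\mathrm{tr}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Sd}{S_{\mathfrak{d}}}
\newcommand{\Xtr}{X^{\mathrm{tr}}_{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\x}{\bm{x}}
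\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cond}[2]{\medskip\noindent\textbf{Condition $#1$} (#2)\textbf{.}}

\begin{document}

\title[A First-Jump Proof of the Resolvent Characterization]{A First-Jump Proof of the Resolvent Characterization of Metastability with Countably Many Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that a family of Markov processes with countably many wells is metastable if and only if a resolvent condition and two compactness conditions hold. We give a short proof of this theorem. Stopping the resolvent at the first change of well determines the limiting joint law of the holding time and the next well, and iteration gives convergence in the Skorokhod topology. No tightness criterion and no martingale problem are used. The argument also shows that the first compactness condition is redundant and that the boundary regularity assumption of the original theorem can be removed.
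\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec1}

A metastable Markov process spends long periods in certain subsets of its state space, called wells, and passes quickly from one to another. On the time scale of these passages, the label of the occupied well should evolve as a Markov chain. For finitely many wells, Landim, Marcondes and Seo \cite{LMS25} showed that this behavior is equivalent to an asymptotic property of resolvent equations. Kim and Lee \cite{KL26} recently extended the equivalence to countably many wells. In this article we give a short proof of their theorem, under fewer hypotheses.

\subsection{Review on metastability}

We use the formulation of Beltr\'an and Landim \cite{BL10}. Delete from a trajectory the time spent outside the wells, and record only the label of the current well. The result is called the order process. Metastability means that the deleted time is negligible (condition $\fD$) and that the order process converges to a Markov chain (condition $\fC$).

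The resolvent condition $\fR$ says that, on each well, the resolvent of the process approaches that of the limiting chain. The equivalence of $\fR$ with $\fC+\fD$ for finitely many wells is due to \cite{LMS25}; see \cite{MV26} for a version for jump processes on an interval. For countably many wells, \cite[Theorem 1.3]{KL26} adds two compactness conditions and asserts, under a regularity assumption at the boundaries of the wells, that
\begin{equation}\label{eq:KL}
\fR+\fKa+\fKb\quad\Longleftrightarrow\quad\fC+\fD .
\end{equation}
Kim and Lee apply this to inclusion processes on infinite graphs and to non-ergodic diffusions.

Both \cite{LMS25} and \cite{KL26} obtain $\fC$ by proving tightness and then identifying the limit. The proof in \cite{KL26}, which is the only proof of \eqref{eq:KL} that we know, first rules out instantaneous jumps. It then verifies Aldous' criterion, shows that limit points have no fixed discontinuities, and passes to the limit in a martingale problem, using time-change estimates from \cite{LMS25}.

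\subsection{Novelty of the article}

\subsubsection{The first jump}

We replace these steps by one computation. Let $\tau$ be the time at which the order process $Y_N$ leaves its initial state $j$, and let $\fL$ be the generator of the limiting chain. The strong Markov property at $\tau$ turns the resolvent condition into
\[
\E\big[e^{-\lambda\tau}\,\f(Y_N(\tau))\big]+\frac{1-\E[e^{-\lambda\tau}]}{\lambda}\,(\lambda-\fL)\f(j)\longrightarrow\f(j).
\]
Taking for $\f$ the indicator of a single state, we read off the limiting Laplace transform of $\tau$ jointly with the state $Y_N(\tau)$. Thus the first jump has the correct limit law, uniformly over the starting point in the well. By the strong Markov property so do all later jumps, and this is condition $\fC$.

\subsubsection{Relation to earlier arguments}

The ingredients have precedents. The identity at $\tau$ is a form of Dynkin's formula. Resolvent solutions are stopped at the first visit to another well in \cite{LMS25,KL26} too, where this serves to bound the probability of an early jump. Our observation is that the stopped identity determines the entire law of the jump. Describing metastability through exit times and exit positions is classical \cite{CGOV84,BL10,DW12}, as is the study of weak convergence of step processes through their successive jumps; see, e.g., \cite{Xia92}.

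Our derivation of $\fD$ adapts the argument of \cite{LMS25}, with the indicator of a large finite set in place of a constant function. The converse implication follows the outline of \cite{LMS25,KL26}, with their time-change estimates condensed into one inequality that serves in both directions. No result of these two papers is used in the proofs.

\subsection{Resolvent theory}\label{sec1.3}

The setting and the conditions are those of \cite[Section 1.3]{KL26}. For $N\ge1$, let $X_N$ be a c\`adl\`ag Feller process on a locally compact Polish space $\Omega_N$, with generator $\mathscr{L}_N$ on $C_0(\Omega_N)$. We write $\mathbb{Q}^N_{\x}$ and $\E^N_{\x}$ for its law and expectation when it starts from $\x$.

Let $S$ be a countable set. The \emph{wells} $\cE^j_N\subset\Omega_N$, $j\in S$, are nonempty, open and precompact. Their closures $\oE^j_N$ are pairwise disjoint, and the union of these closures is the closure $\oE_N$ of $\cE_N:=\bigcup_j\cE^j_N$. Write $A\Subset B$ for $\overline{A}\subset B$, and fix open sets $\widehat{\cE}^j_N\Subset\cE^j_N$. A \emph{buffer} is a family of Borel sets $(\cF^j_N)_{j,N}$ with
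\[
\widehat{\cE}^j_N\Subset\cF^j_N\Subset\cE^j_N ,
\]
and we put $\cF_N:=\bigcup_j\cF^j_N$. (The proofs also apply if only open buffers are admitted.) A \emph{lift} of $\g\in C_0(S)$ for a given buffer is a sequence $G_N\in C_0(\Omega_N)$ such that $\sup_N\|G_N\|_\infty<\infty$ and $G_N=\g(j)$ on $\cF^j_N$ for all $j$ and $N$.

Define the clock of the wells and its inverse by
\[
T_N(s):=\int_0^s\one\{X_N(v)\in\cE_N\}\dd v,\qquad S_N(t):=\sup\{s\ge0:T_N(s)\le t\}.
\]
The \emph{trace process} is $\Xtr(t):=X_N(S_N(t))\in\oE_N$ if $S_N(t)<\infty$, and $\Xtr(t):=\fd$, a cemetery point, otherwise. Give $\Sd:=S\cup\{\fd\}$ the discrete topology, and set $\Phi_N:=j$ on $\oE^j_N$ and $\Phi_N(\fd):=\fd$. The \emph{order process} is $Y_N:=\Phi_N(\Xtr)$. As in \cite{KL26}, it is taken to be a random element of the Skorokhod space $\mathbb{D}:=D([0,\infty);\Sd)$, and $\bQ^N_{\x}$ denotes its law under $\mathbb{Q}^N_{\x}$. For $w\in\mathbb{D}$ and $A\subset\Sd$, let $H_A(w):=\inf\{t\ge0:w(t)\in A\}$.

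The limiting process $\y$ is an $S$-valued c\`adl\`ag Markov chain with generator $\fL$ on $C_0(S)$. Its law on $\mathbb{D}$, starting from $j$, is $\bQ_j$. Metastability consists of the following two conditions.

\cond{\fD}{Delta-negligibility} For every buffer, $j\in S$ and $T>0$,
\[
\lim_{N\to\infty}\sup_{\x\in\oE^j_N}\E^N_{\x}\int_0^T\one\{X_N(t)\notin\cF_N\}\dd t=0 .
\]

\cond{\fC}{Convergence} If $j\in S$ and $\x_N\in\oE^j_N$, then $\bQ^N_{\x_N}\to\bQ_j$ weakly on $\mathbb{D}$.

\medskip
They are compared with the next three.

\cond{\fR}{Resolvent} For every buffer, $\lambda>0$, $\g\in C_0(S)$ and lift $(G_N)$ of $\g$, the functions $F_N:=(\lambda-\mathscr{L}_N)^{-1}G_N$ and $\f:=(\lambda-\fL)^{-1}\g$ satisfy
\[
\lim_{N\to\infty}\sup_{\x\in\oE^j_N}|F_N(\x)-\f(j)|=0\qquad\text{for all}\quad j\in S .
\]

\cond{\fKa}{Compactness, 1st} Given $j\in S$ and $T,\eta>0$, one can find compact sets $\cK_N\subset\Omega_N$ such that
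\begin{equation}\label{eq:finite}
\{i\in S:\cE^i_N\cap\cK_N\ne\emptyset\text{ for some }N\}\quad\text{is finite}
\end{equation}
and
\begin{equation}\label{eq:K1}
\limsup_{N\to\infty}\sup_{\x\in\oE^j_N}\E^N_{\x}\int_0^T\one\{X_N(t)\notin\cK_N\}\dd t<\eta .
\end{equation}

\cond{\fKb}{Compactness, 2nd} Given $j\in S$ and $T,\eta>0$, one can find a finite set $K\subset S$ such that
\[
\limsup_{N\to\infty}\sup_{\x\in\oE^j_N}\bQ^N_{\x}\big[H_{\Sd\setminus K}\le T\big]<\eta .
\]

\begin{thm}\label{t:main}
Conditions $\fR$, $\fKa$ and $\fKb$ hold if and only if $\fC$ and $\fD$ hold. Moreover, $\fR$ alone implies $\fKa$ and $\fD$, so that $\fR+\fKb$ is equivalent to $\fC+\fD$.
\end{thm}

\begin{rem}
The first sentence of the theorem is \cite[Theorem 1.3]{KL26}. There it is also assumed that $X_N$, started on $\partial\cE^j_N$, enters $\cE^j_N$ immediately with probability one. We do not assume this. Consequently $Y_N(0)$ may differ from $j$ when $X_N(0)\in\partial\cE^j_N$, and our proof treats this as a holding time of length zero.
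\end{rem}

\begin{rem}
Condition $\fKb$ cannot be dropped. Take $\Omega_N=S=\{0,1,2,\dots\}$ and $\widehat{\cE}^j_N=\cE^j_N=\{j\}$. Let $X_N$ jump from $0$ to $N$ at rate $1$ and back at rate $N$, with no other jumps. Started from $0$, it is at $N$ at any given time with probability at most $1/(N+1)$, so $\fR$ holds with $\fL=0$. But it visits $N$ by time $T$ with probability $1-e^{-T}$, so $\fKb$ and $\fC$ fail. Such instantaneous states are a known obstruction to Skorokhod convergence \cite{Lan15}.
\end{rem}

The applications in \cite{KL26} use a variant of the theorem, which we also recover. Condition $\widehat{\fR}$ is condition $\fR$ with the requirement $G_N=\g(j)$ imposed only on $\widehat{\cE}^j_N$. Condition $\fK$ is condition $\fKa$ with \eqref{eq:K1} replaced by
\[
\limsup_{N\to\infty}\sup_{\x\in\oE^j_N}\mathbb{Q}^N_{\x}\big[\inf\{t\ge0:X_N(t)\notin\cK_N\}\le T\big]<\eta .
\]

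\begin{thm}[cf. {\cite[Theorem 1.6]{KL26}}]\label{t:variant}
Conditions $\widehat{\fR}$ and $\fK$ imply $\fC$ and $\fD$.
\end{thm}

Both theorems are proved in Section \ref{sec2}. Appendix \ref{appA} proves three elementary continuity properties on $\mathbb{D}$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:variant}}\label{sec2}

Functions on $S$ are extended by zero at $\fd$. A limit holds uniformly over $\x\in\oE^j_N$ exactly when it holds along every sequence $\x_N\in\oE^j_N$, and we pass between the two forms without comment. We use the following standard facts.

\begin{enumerate}
\item[(F1)] \emph{Resolvents} \cite[Chapters 2 and 3]{Lig10}. The functions in condition $\fR$ are
\[
F_N(\x)=\E^N_{\x}\int_0^\infty e^{-\lambda t}G_N(X_N(t))\dd t,\qquad
\f(j)=\E^{\bQ_j}\int_0^\infty e^{-\lambda t}\g(\y(t))\dd t .
\]
The domain of $\fL$ is dense in $C_0(S)$. If $r(j,k)$ are the jump rates of $\y$, then $r(j):=\sum_{k\ne j}r(j,k)$ is finite, and $\fL\f(j)=\sum_{k\ne j}r(j,k)\f(k)-r(j)\f(j)$ for $\f$ in the domain.

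\item[(F2)] \emph{Time change} \cite[Section 65]{Sha88}. The trace process is strong Markov: given its past at a stopping time $\sigma<\infty$, the path $Y_N(\sigma+\cdot)$ has law $\bQ^N_{\Xtr(\sigma)}$, where $\bQ^N_{\fd}$ is the law of the constant path $\fd$. This is the strong Markov property of $X_N$ at $S_N(\sigma)$, and needs no boundary regularity.

\item[(F3)] \emph{Continuity theorem} \cite[Section XIII.1]{Fel71}. If the Laplace transforms of sub-probability measures $\mu_N$ on $[0,\infty)$ converge at every $\lambda>0$ to that of an atomless measure $\mu$, then $\mu_N([0,u])\to\mu([0,u])$ for all $u\ge0$.
\end{enumerate}

Both directions of the proof go through the resolvent condition for the trace process. For $\lambda>0$ and $\g\in C_0(S)$, put
\[
U_N(\x):=\E^N_{\x}\int_0^\infty e^{-\lambda t}\g(Y_N(t))\dd t,\qquad U_N(\fd):=0 .
\]

\cond{\fRtr}{Trace resolvent} For all $\lambda>0$, $\g\in C_0(S)$ and $j\in S$, we have $U_N\to\f(j)$ uniformly on $\oE^j_N$, where $\f=(\lambda-\fL)^{-1}\g$.

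\begin{lem}\label{l:trace}
Under condition $\fD$, conditions $\fR$ and $\fRtr$ are equivalent.
\end{lem}

\begin{proof}
Fix a buffer, $\lambda>0$ and $\g\in C_0(S)$. Lifts of $\g$ exist: take $\sum_j\g(j)\psi^j_N$, where $\psi^j_N:\Omega_N\to[0,1]$ is continuous, equals $1$ on $\cF^j_N$ and vanishes off $\cE^j_N$. It therefore suffices to show, for any lift $(G_N)$, that $F_N-U_N\to0$ uniformly on each $\oE^j_N$.

Consider the random weights
\[
\rho_0(s):=e^{-\lambda s}\one\{X_N(s)\in\cF_N\},\quad
\rho_1(s):=e^{-\lambda s},\quad
\rho_2(s):=e^{-\lambda T_N(s)}\one\{X_N(s)\in\cE_N\}.
\]
By (F1) and the change of variables $t=T_N(s)$,
\[
F_N(\x)=\E^N_{\x}\int_0^\infty G_N(X_N(s))\,\rho_1(s)\dd s,\qquad
U_N(\x)=\E^N_{\x}\int_0^\infty\g(\Phi_N(X_N(s)))\,\rho_2(s)\dd s .
\]
These two expressions become equal if $\rho_1$ and $\rho_2$ are replaced by $\rho_0$, because $G_N=\g\circ\Phi_N$ on $\cF_N$. Both $\rho_1$ and $\rho_2$ dominate $\rho_0$ and have integral at most $1/\lambda$. Each replacement thus removes a weight of mass at most $1/\lambda-\int_0^\infty\rho_0$, and so
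\[
|F_N(\x)-U_N(\x)|\le\big(\|G_N\|_\infty+\|\g\|_\infty\big)\,\E^N_{\x}\int_0^\infty e^{-\lambda s}\one\{X_N(s)\notin\cF_N\}\dd s .
\]
The integral over $[T,\infty)$ is at most $e^{-\lambda T}/\lambda$, so by $\fD$ the right-hand side tends to zero uniformly on $\oE^j_N$.
\end{proof}

\subsection{From resolvent to metastability}\label{sec2.1}

We begin with the two consequences of $\fR$ alone.

\begin{lem}\label{l:D}
Condition $\fR$ implies $\fKa$ and $\fD$.
\end{lem}

\begin{proof}
Fix a buffer $(\cF^i_N)$, $j\in S$ and $T,\eta>0$. Take a second buffer with $\widehat{\cF}^i_N\Subset\cF^i_N$, namely the closure of $\widehat{\cE}^i_N$ (or a small neighborhood of it, if buffers must be open). Since $\y$ stays in $S$, there is a finite $K\subset S$ for which $\f:=(1-\fL)^{-1}\one_K$ satisfies $1-\f(j)<\eta e^{-T}$. Let $\cK_N$ be the closure of $\bigcup_{i\in K}\widehat{\cF}^i_N$. It is compact, lies in $\cF_N$, and satisfies \eqref{eq:finite}.

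Let $\x_N\in\oE^j_N$. As $m\to\infty$, the functions $(1-m\operatorname{dist}(\cdot,\cK_N))^+$ decrease to $\one_{\cK_N}$, and they eventually vanish off $\bigcup_{i\in K}\cE^i_N$. Choosing $m=m(N)$ large, we obtain a lift $(G_N)$ of $\one_K$ for the second buffer such that, with $\lambda=1$,
\[
F_N(\x_N)\le\E^N_{\x_N}\int_0^\infty e^{-t}\one\{X_N(t)\in\cK_N\}\dd t+\frac1N .
\]
By $\fR$,
\[
\E^N_{\x_N}\int_0^T\one\{X_N(t)\notin\cK_N\}\dd t\le e^T\Big(1-F_N(\x_N)+\frac1N\Big)\longrightarrow e^T(1-\f(j))<\eta .
\]
The sets $\cK_N$ do not depend on $(\x_N)$, so this proves $\fKa$. It also proves $\fD$, since $\cK_N\subset\cF_N$ and $\eta$ is arbitrary.
\end{proof}

The next lemma is the main step. For $j\in\Sd$ define, on $\mathbb{D}$,
\[
\tau_j:=H_{\Sd\setminus\{j\}},\qquad\sigma_j:=\tau_j\wedge1 .
\]
The truncation lets us treat absorbing states like any others.

\begin{lem}\label{l:jump}
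Assume $\fRtr$ and $\fKb$. For all $j,k\in S$ and $u\in[0,1]$, uniformly over $\x\in\oE^j_N$,
\[
\bQ^N_{\x}\big[\sigma_j\le u,\ w(\sigma_j)=k\big]\longrightarrow p_u(j,k):=\bQ_j\big[\sigma_j\le u,\ w(\sigma_j)=k\big].
\]
\end{lem}

\begin{proof}
Fix $\x_N\in\oE^j_N$ and $\lambda>0$. Write $\E:=\E^N_{\x_N}$, $\tau:=\tau_j(Y_N)$ and
\[
a_N:=\E\int_0^\tau e^{-\lambda t}\dd t=\frac{1-\E[e^{-\lambda\tau}]}{\lambda}.
\]
Terms containing $e^{-\lambda\tau}$ are zero on $\{\tau=\infty\}$. Let $\f$ be in the domain of $\fL$, and put $\g:=(\lambda-\fL)\f$. Since $Y_N=j$ on $[0,\tau)$, (F2) gives
\begin{equation}\label{eq:stop}
U_N(\x_N)=a_N\,\g(j)+\E\big[e^{-\lambda\tau}U_N(\Xtr(\tau))\big].
\end{equation}
Both $|U_N|$ and $|\f|$ are bounded by $\|\g\|_\infty/\lambda$. Hence, for $T>0$ and finite $K\subset S$, replacing $U_N(\Xtr(\tau))$ by $\f(Y_N(\tau))$ changes the last expectation by at most
\[
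\max_{i\in K}\sup_{\x\in\oE^i_N}|U_N(\x)-\f(i)|+\frac{2\|\g\|_\infty}{\lambda}\Big(e^{-\lambda T}+\bQ^N_{\x_N}\big[H_{\Sd\setminus K}\le T\big]\Big).
\]
The first term tends to zero by $\fRtr$. By $\fKb$, the upper limit of the second can be made arbitrarily small by choosing $T$ and then $K$. Since $U_N(\x_N)\to\f(j)$, we deduce from \eqref{eq:stop} and (F1) that
\begin{equation}\label{eq:key}
\E\big[e^{-\lambda\tau}\f(Y_N(\tau))\big]+a_N\Big((\lambda+r(j))\,\f(j)-\sum_{i\ne j}r(j,i)\,\f(i)\Big)\longrightarrow\f(j).
\end{equation}

The left-hand side is a linear functional of $\f\in C_0(S)$ with norm at most $2+2r(j)/\lambda$. By density of the domain, \eqref{eq:key} holds for every $\f\in C_0(S)$. For $\f=\one_{\{j\}}$ the expectation vanishes, and we get $a_N\to1/(\lambda+r(j))$. Then $\f=\one_{\{k\}}$, $k\ne j$, gives the second of the two limits
\[
\E[e^{-\lambda\tau}]\to\frac{r(j)}{\lambda+r(j)},\qquad
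\E\big[e^{-\lambda\tau}\one\{Y_N(\tau)=k\}\big]\to\frac{r(j,k)}{\lambda+r(j)} .
\]
These are the Laplace transforms of $r(j)e^{-r(j)t}\dd t$ and $r(j,k)e^{-r(j)t}\dd t$, which are the corresponding measures under $\bQ_j$. By (F3), the probabilities of $\{\tau_j\le u\}$ and of $\{\tau_j\le u,\ w(\tau_j)=k\}$ converge to their values under $\bQ_j$.

For $k\ne j$, the latter event is the one in the statement. For $k=j$, the event in the statement is $\{\tau_j>1\}$ if $u=1$, and is empty otherwise.
\end{proof}

It remains to iterate.

\begin{lem}\label{l:C}
Conditions $\fRtr$ and $\fKb$ imply $\fC$.
\end{lem}

\begin{proof}
Fix $j\in S$ and $\x_N\in\oE^j_N$. Cut a path $w\in\mathbb{D}$ into steps by setting $t_0:=0$, $k_0:=j$ and
\[
s_n:=\sigma_{k_{n-1}}\big(w(t_{n-1}+\cdot)\big),\qquad t_n:=t_{n-1}+s_n,\qquad k_n:=w(t_n),\qquad n\ge1 .
\]
Then $w=k_n$ on $[t_n,t_{n+1})$. Also $t_n\to\infty$, because $w$ has finitely many jumps in each bounded interval. Thus $w$ is recovered from its steps as $w=\Psi((s_n,k_n)_{n\ge1})$, where $\Psi$ is the concatenation map of Appendix \ref{appA}.

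Let $i_0=j$, $i_1,\dots,i_n\in S$ and $u_1,\dots,u_n\in[0,1]$. We claim that
\begin{equation}\label{eq:steps}
\bQ^N_{\x_N}\big[s_l\le u_l,\ k_l=i_l\text{ for }1\le l\le n\big]\longrightarrow\prod_{l=1}^np_{u_l}(i_{l-1},i_l).
\end{equation}
The case $n=1$ is Lemma \ref{l:jump}. For $n\ge2$, the first $n-1$ constraints force $\Xtr(t_{n-1})\in\oE^{i_{n-1}}_N$. By (F2) and Lemma \ref{l:jump}, the conditional probability of the last constraint is then $p_{u_n}(i_{n-1},i_n)+o(1)$, uniformly in the past. The claim follows by induction.

The product in \eqref{eq:steps} is the probability of the same event under $\bQ_j$, and under $\bQ_j$ all the $k_l$ lie in $S$. Hence the first $n$ steps converge in law for every $n$; that is, the sequence of steps converges in law for the product topology. Under $\bQ_j$ all the $s_n$ are positive, and $\Psi$ is continuous at such sequences by Lemma \ref{l:path}-(3). The continuous mapping theorem gives $\bQ^N_{\x_N}\to\bQ_j$.
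\end{proof}

\begin{proof}[Proof of the only if part of Theorem \ref{t:main}]
By Lemma \ref{l:D}, $\fR$ implies $\fKa$ and $\fD$. Lemma \ref{l:trace} then gives $\fRtr$. If $\fKb$ holds too, Lemma \ref{l:C} gives $\fC$.
\end{proof}

\subsection{From metastability to resolvent}\label{sec2.2}

\begin{proof}[Proof of the if part of Theorem \ref{t:main}]
Assume $\fC$ and $\fD$, and fix $j\in S$. The functional $w\mapsto\int_0^\infty e^{-\lambda t}\g(w(t))\dd t$ is bounded and continuous by Lemma \ref{l:path}-(1). Thus $\fC$ gives $U_N(\x_N)\to\f(j)$ whenever $\x_N\in\oE^j_N$, which is $\fRtr$. Now $\fR$ follows from Lemma \ref{l:trace}, and $\fKa$ from Lemma \ref{l:D}.

Given $T,\eta>0$, choose a finite $K\subset S$ with $\bQ_j[H_{\Sd\setminus K}\le T]<\eta$. This is possible because $\y$ visits finitely many states during $[0,T]$. The event is closed by Lemma \ref{l:path}-(2), so the portmanteau theorem yields
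\[
\limsup_{N\to\infty}\bQ^N_{\x_N}\big[H_{\Sd\setminus K}\le T\big]\le\bQ_j\big[H_{\Sd\setminus K}\le T\big]<\eta
\]
for every sequence $\x_N\in\oE^j_N$. This is $\fKb$.
\end{proof}

\subsection{Proof of Theorem \ref{t:variant}}\label{sec2.3}

A lift for any buffer equals $\g(i)$ on $\widehat{\cE}^i_N$, so $\widehat{\fR}$ implies $\fR$, and hence $\fD$. By Theorem \ref{t:main}, it suffices to check $\fKb$. Given $j,T,\eta$, take the sets $\cK_N$ provided by $\fK$ for $j,T+1,\eta$, and let $K$ be the set in \eqref{eq:finite}.

Suppose that $X_N$ stays in $\cK_N$ during $[0,T+1]$ and that $T_N(T+1)>T$. The change of variables $t=T_N(s)$ shows that $Y_N(t)\in K$ for almost every $t<T_N(T+1)$. By right-continuity this holds for every such $t$, so $H_{\Sd\setminus K}(Y_N)>T$. Uniformly over starting points in $\oE^j_N$, the first supposition fails with probability whose upper limit is less than $\eta$. The second fails with probability tending to zero, by $\fD$ and Markov's inequality. This proves $\fKb$. \qed

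\appendix

\section{Convergence in Law}\label{appA}

Since $\Sd$ is discrete, the usual description of the Skorokhod topology \cite[Proposition 3.5.3]{EK86} reads as follows. We have $w_m\to w$ in $\mathbb{D}$ if and only if, for each $T>0$, there are increasing homeomorphisms $\gamma_m$ of $[0,\infty)$ such that
\begin{equation}\label{eq:J1}
\sup_{t\le T}|\gamma_m(t)-t|\to0\qquad\text{and}\qquad w_m=w\circ\gamma_m\ \text{on }[0,T]\text{ for all large }m .
\end{equation}

Let $\Sigma$ be the set of sequences $z=(s_n,k_n)_{n\ge1}$ in $[0,1]\times\Sd$ with $\sum_ns_n=\infty$, equipped with the product topology. Fix $k_0\in S$ and put $t_n:=s_1+\dots+s_n$, $t_0:=0$. The \emph{concatenation map} $\Psi:\Sigma\to\mathbb{D}$ sends $z$ to the path equal to $k_n$ on $[t_n,t_{n+1})$ for each $n\ge0$. It is Borel, since each $z\mapsto\Psi(z)(t)$ is.

\begin{lem}\label{l:path}
\begin{enumerate}
\item For bounded $\g$ and $\lambda>0$, the map $w\mapsto\int_0^\infty e^{-\lambda t}\g(w(t))\dd t$ is continuous on $\mathbb{D}$.
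\item For $A\subset\Sd$ and $T>0$, the set $\{H_A\le T\}$ is closed \textup{(}cf. \cite[Appendix B]{KL26}\textup{)}.
\item The map $\Psi$ is continuous at every $z\in\Sigma$ whose durations $s_n$ are all positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w_m\to w$, then \eqref{eq:J1} gives $w_m(t)\to w(t)$ at every continuity point of $w$. Apply dominated convergence.

(2) Let $w_m\to w$ with $H_A(w_m)\le T$. By right-continuity, $w_m$ visits $A$ during $[0,T]$. Then \eqref{eq:J1} gives $H_A(w)\le\gamma_m(T)$ for large $m$, and $\gamma_m(T)\to T$.

(3) Let $z^m\to z$ and $T>0$, and choose $n$ with $t_n>T$. For large $m$ we have $t^m_n>T$, and $k^m_l=k_l$ and $s^m_l>0$ for $1\le l\le n$. Let $\gamma_m$ interpolate linearly between the values $\gamma_m(t^m_l)=t_l$, $0\le l\le n$, and have slope one after $t^m_n$. Then $\Psi(z^m)=\Psi(z)\circ\gamma_m$ on $[0,T]$, and $\sup_t|\gamma_m(t)-t|=\max_{l\le n}|t^m_l-t_l|\to0$.
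\end{proof}

\end{document}
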